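\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=70pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}_{p}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\TL}{\mathbf{TL}}
\newcommand{\tilt}{\mathbf{Tilt}}
\newcommand{\tmod}{\mathtt{T}}
\newcommand{\zz}{\mathtt{Z}}
\newcommand{\aD}{\mathsf{D}}
\newcommand{\aU}{\mathsf{U}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
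\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}
\begin{document}

\title{Walks and the quiver for $\mathrm{SL}_{2}$ tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20G05; Secondary 16G20, 18M30}
\keywords{Tilting modules, Temperley--Lieb category, path model, generators and relations}

\begin{abstract}
Letting Temperley--Lieb diagrams act on walks, we give a short proof of the
Tubbenhauer--Wedrich presentation of the category of $\mathrm{SL}_{2}$ tilting
modules in characteristic $p$. The relations come from explicit identities between
monomial matrices, reduced modulo $p$ by means of a single lemma. The same lemma
reproves the existence of the $p$-Jones--Wenzl projectors.
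\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and an algebraically closed field $\K$ of characteristic $p$.
The tilting modules for $\mathrm{SL}_{2}(\K)$ are the finite direct sums of
summands of tensor powers of $V=\K^{2}$. They form a category $\tilt$ with one
indecomposable object $\tmod(v-1)$, of highest weight $v-1$, for each
$v\in\N=\{1,2,\dots\}$.

Tubbenhauer and Wedrich \cite{TW21} presented $\tilt$ by a quiver with relations.
This paper gives a simpler proof of their theorem, for all primes and with the
same generators, relations and scalars.

\subsection*{The main result}

Let $\zz$ be their quiver algebra over $\F$, recalled in
Definition~\ref{def:Z}, and let $e_{v}$ be its vertex idempotents.

\begin{introtheorem}[Tubbenhauer--Wedrich]\label{thm:main}
The $\K$-algebras
\[
\K\otimes_{\F}\zz
\qquad\text{and}\qquad
{\textstyle\bigoplus_{v,w\in\N}}\Hom_{\tilt}\big(\tmod(v-1),\tmod(w-1)\big)
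\]
are isomorphic, with $e_{v}$ corresponding to the identity of $\tmod(v-1)$.
\end{introtheorem}

\begin{introcorollary}\label{cor:main}
As an additive $\K$-linear category, $\tilt$ is equivalent to the category of
finitely generated projective right modules over $\K\otimes_{\F}\zz$.
\end{introcorollary}

We also prove the diagrammatic form of the result \cite[Theorem 3.2]{TW21},
including its statements about bases and rewriting; see Theorem~\ref{thm:TL}.
The only representation theory we quote is the classical description of $\tilt$
by Temperley--Lieb diagrams, Fact~\ref{fact:SW}.

\subsection*{The proof in a nutshell}

Over $\C$, diagrams on $v-1$ strands act on walks of length $v$ with steps
$\pm1$. Write $v=a_{j}p^{j}+\dots+a_{0}$ in base $p$, and consider the walks made
of straight runs of lengths $a_{j}p^{j},\dots,a_{0}$. The $p$-Jones--Wenzl
projector is the projection onto their span. A generator of $\zz$ deletes or
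inserts a spike in such a walk, so every word in the generators is a monomial
matrix that can be written down at once.

What remains is to recognize when two such matrices agree modulo $p$, since
reduction refers to the basis of diagrams and not to the walks. The loop $L_{k}$
that goes down and up along the $k$th digit is a diagonal matrix. It is given by a
ratio of two heights on the walks that turn at the start of the $k$th run, and is
zero on the others. Let $M_{k}$ be given by the same ratio on the walks that do
\emph{not} turn there, and by zero on the others. Then
\[
M_{k}\equiv L_{k}\pmod p.
\]
This is the main point of Lemma~\ref{lem:key}, whose proof takes a few lines. With
that lemma, each relation is a direct calculation. The overlap relation is the
displayed congruence composed with one morphism, and the zigzag relation is
a product of such congruences.

\subsection*{Relations to other work}

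The quiver, the relations and their diagrammatic realization are due to
\cite{TW21}. So is the final step, in which a spanning set obtained by rewriting is
compared with a basis detected by through strands. The proof there starts from the
integrality theorem of Burrull--Libedinsky--Sentinelli \cite{BLS19} and develops
absorption, shortening and partial trace rules for the projectors. It obtains the
harder relations up to error terms, and removes these by a simultaneous induction
on five statements. The extension to quantum groups in \cite{STWZ23} adapts that
argument, and we know of no other proof. (Andersen \cite{And20} finds generators
for general reductive groups, and relations in some other settings.) Here there are
no error terms, the relations need no induction on $v$, and integrality is proved
along the way.

The action on walks is the path model, a version of Young's orthogonal form; see
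\cite{Jon83,GHJ89}. Sums of path idempotents that survive specialization appear in
work of Murphy \cite{Mur83} and Goodman--Wenzl \cite{GW93}. Closest to our point
of view is the paper of Orme\~no Bast\'ias and Ryom-Hansen \cite{OR23}, who
interpret the $p$-Jones--Wenzl projectors through seminormal idempotents and, for
$p>2$, construct them using KLR algebras. Another construction is in \cite{MS22}.
Our identity \eqref{eq:JM} is modeled on the recursion for Jucys--Murphy elements.
Computing in an order inside a semisimple algebra is also an established method,
used by Nebe \cite{Neb00} for the finite groups $\mathrm{SL}_{2}(p^{f})$. As far as we
know, Lemma~\ref{lem:key} and its use in Proposition~\ref{prop:integral} and
Section~\ref{sec:relations} are new.

\section{The Temperley--Lieb calculus on walks}

For a commutative ring $\Bbbk$, let $\TL_{\Bbbk}$ be the Temperley--Lieb category
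with circle value $-2$. Its objects are the integers $n\geq0$, and its morphism
spaces are free on the crossingless matchings, which we call \emph{diagrams}. It is
generated by caps and cups, subject to the circle relation, the straightening
relations and the interchange of disjoint caps and cups. Turning diagrams upside
down gives an anti-involution $*$. Each diagram is uniquely of the form
$\gamma'\gamma^{*}$, where $\gamma$ and $\gamma'$ are \emph{cup diagrams}, that is,
have no caps.

\begin{fact}\label{fact:SW}
There is a fully faithful $\K$-linear functor $\TL_{\K}\to\tilt$ with
$n\mapsto V^{\otimes n}$; see \cite[Theorem 2.58]{Eli15} or
\cite[Proposition 2.3]{AST17}. An indecomposable tilting module is determined by
its highest weight \cite{Don93}.
\end{fact}

\subsection{The action on walks}

A \emph{walk} of length $v\in\N$ is a map $\pi\colon\{0,\dots,v\}\to\Z$ with
steps $\pm1$, with $\pi(0)=0$, and with $\pi(m)>0$ for $m>0$. It \emph{ends} at
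$\pi(v)$, and it \emph{turns} at $m$ if $0<m<v$ and $\pi(m-1)=\pi(m+1)$. We regard
$\pi(1),\dots,\pi(v)$ as labels of the $v$ regions cut out by $v-1$ strands, read
from left to right. Thus each step after the first belongs to a strand. Let
$W_{v}=\bigoplus_{x}W_{v}^{x}$ be the complex vector space with basis the walks
of length $v$, graded by the endpoint $x$.

Choose complex numbers $\mu(y)$ with
\[
\mu(y)^{2}=(-1)^{y}y\qquad(y=0,1,2,\dots).
\]
For $1\leq m-c<m+c\leq v$, let $\cap_{m,c}$ be the diagram on $v-1$ strands with
$c$ nested caps around region $m$. We let it act by
\begin{equation}\label{eq:cap}
\cap_{m,c}\,\pi=
\begin{cases}
\dfrac{\mu(\pi(m))}{\mu(\pi(m+c))}\,\pi'
&\text{if }\pi(m-r)=\pi(m+r)\text{ for }1\leq r\leq c,\\[2mm]
0&\text{otherwise},
\end{cases}
\end{equation}
where $\pi'$ is $\pi$ with the $2c$ steps in $[m-c,m+c]$ deleted. Cups act by the
transposed matrices.

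For a cup diagram $\gamma\colon x-1\to v-1$, let $\pi_{\gamma}$ be the walk that
steps down at the right end of each cup and steps up elsewhere. This is the usual
bijection between such cup diagrams and walks of length $v$ ending at $x$.

\begin{lemma}\label{lem:model}
\leavevmode
\begin{enumerate}[(a)]
\item These rules define a representation $v-1\mapsto W_{v}$ of $\TL_{\C}$.
\item It identifies $\Hom_{\TL_{\C}}(v-1,w-1)$ with
$\bigoplus_{x}\Hom_{\C}(W_{v}^{x},W_{w}^{x})$.
\item Let $\gamma,\gamma'$ be cup diagrams with source $x-1$. Let $E,E'$ act
diagonally on walks and fix $\pi_{\gamma},\pi_{\gamma'}$, respectively. Then
$E'\gamma'\gamma^{*}E$ is a combination of diagrams with at most $x-1$ through
strands, in which $\gamma'\gamma^{*}$ has coefficient $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A single cap or cup with inner label $y'$ and outer label $y$ contributes
$\mu(y')/\mu(y)$. So disjoint caps and cups can be interchanged, and the two
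factors in a straightening relation cancel. A circle in a region labeled $y$
gives $(\mu(y+1)^{2}+\mu(y-1)^{2})/\mu(y)^{2}=-2$, also for $y=1$ because
$\mu(0)=0$. For nested caps the factors telescope to \eqref{eq:cap}.

(b) Let $\omega_{x}$ be the increasing walk of length $x$. The walks occurring in
$\gamma\omega_{x}$ step up at through strands and take opposite steps at the two
ends of each cup. Hence they lie weakly below $\pi_{\gamma}$, which itself occurs.
The vectors $\gamma\omega_{x}$ therefore form a basis of $W_{v}^{x}$ that is
triangular with respect to the walks. The diagram $\gamma'\gamma^{*}$ kills
$W_{v}^{y}$ for $y>x$, and acts on $W_{v}^{x}$ by the rank one matrix
$(\gamma'\omega_{x})(\gamma\omega_{x})^{\mathrm{tr}}$. So the diagrams are sent to a
basis.

(c) The morphism factors through $x-1$ strands. By the proof of (b), the
coefficients of its diagrams with exactly $x-1$ through strands can be read off
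from its action $(E'\gamma'\omega_{x})(E\gamma\omega_{x})^{\mathrm{tr}}$ on
$W_{v}^{x}$. A triangular change of basis preserves the diagonal entries of a
diagonal matrix. Thus $\gamma\omega_{x}$ has coefficient $1$ in $E\gamma\omega_{x}$,
and likewise for $\gamma'$.
\end{proof}

From now on we identify morphisms of $\TL_{\C}$ with their matrices. Then $*$ is
transposition, and $F\otimes\mathrm{id}_{1}$ acts by $F$ while keeping the last
step of a walk.

\subsection{Characteristic \texorpdfstring{$p$}{p} notions}

We use the terminology of \cite[Section 2]{TW21}. Throughout, $a_{k}$ is the
$k$th base $p$ digit of $v$, the leading digit is $a_{j}$, and
\[
v_{k}={\textstyle\sum_{l\geq k}}\,a_{l}p^{l}.
\]

\begin{definition}
A \emph{stretch} is a set $S=[i,t)=\{i,\dots,t-1\}$ with $0\leq i<t$. It is
\emph{down-admissible} for $v$ if $a_{i}\neq0$ and $a_{t}\neq0$, and then
\emph{minimal} if $a_{k}=0$ for $i<k<t$. It is \emph{up-admissible} for $v$ if
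$a_{i}\neq0$ and $a_{t}\neq p-1$, and then \emph{minimal} if $a_{k}=p-1$ for $i<k<t$.
\end{definition}

For a down-admissible stretch put $v[S]=v-2(v_{i}-v_{t})$. This changes only the
digits in positions $i,\dots,t$, by the rule
\begin{equation}\label{eq:digits}
a_{t}\mapsto a_{t}-1,\qquad a_{k}\mapsto p-1-a_{k}\quad(i<k<t),\qquad
a_{i}\mapsto p-a_{i}.
\end{equation}
So $v\mapsto v[S]$ is a bijection from the numbers for which $S$ is
down-admissible to those for which it is up-admissible, and it respects
minimality. Its inverse is written $v\mapsto v(S)$.

The minimal down-admissible stretches for $v$ are disjoint, and one starts at each
$k<j$ with $a_{k}\neq0$. A \emph{down-admissible set} $S$ is a union of
$r\geq0$ of them, say $S_{1}<\dots<S_{r}$. By \eqref{eq:digits}, the numbers $v$ and
$v[S_{r}]$ have the same minimal down-admissible stretches starting below
$\min S_{r}$. Hence we may put
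\[
v[S]=v[S_{r}]\cdots[S_{1}]=v-2{\textstyle\sum_{k\in S}}\,a_{k}p^{k}.
\]
Since $p^{k}>\sum_{l<k}a_{l}p^{l}$, these numbers are positive and pairwise
distinct. They form the set $\supp(v)$.

\subsection{Projectors, caps and cups}

\begin{definition}\label{def:E}
A \emph{$p$-walk} of length $v$ is a walk that is linear on each interval
$[v_{k+1},v_{k}]$. Let $E_{v}\in\End_{\TL_{\C}}(v-1)$ fix the $p$-walks and kill
all other walks.
\end{definition}

For a $p$-walk $\pi$ we write $y_{k}=\pi(v_{k})$. If $a_{k}\neq0$, we write
$\eps_{k}=\pm1$ for its slope on $[v_{k+1},v_{k}]$, so that
$y_{k}=y_{k+1}+\eps_{k}a_{k}p^{k}$. We have $\eps_{j}=1$, and the other slopes are
arbitrary. Thus there is one $p$-walk $\pi_{S}$ for each down-admissible set $S$.
It has $\eps_{k}=-1$ exactly when $k\in S$, and it ends at $v[S]$. In particular,
\emph{a $p$-walk of given length is determined by its endpoint}.

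\begin{example}
For $p=3$ and $v=23=18+3+2$, a $p$-walk rises for $18$ steps, then rises or falls
for $3$ steps, and then rises or falls for $2$. The endpoints are $23,19,17,13$.
\end{example}

For a down-admissible stretch $S=[i,t)$ let $d_{S}=\cap_{v_{t},\,v_{i}-v_{t}}$. For
a down-admissible set let $d_{S}=d_{S_{1}}\cdots d_{S_{r}}$. The two definitions
agree for stretches, because the caps of adjacent stretches are nested. The right
ends of the caps of $d_{S}$ are the steps in the intervals $[v_{k+1},v_{k}]$ with
$k\in S$. So the cup diagram $d_{S}^{*}$ corresponds to the walk $\pi_{S}$. Put
\[
D_{S}=E_{v[S]}\,d_{S}\,E_{v}\colon E_{v}\to E_{v[S]},\qquad
U_{S}=D_{S}^{*}\colon E_{v[S]}\to E_{v}.
\]
In a product of such symbols, the source of the rightmost factor determines all
the other objects.

\begin{lemma}\label{lem:matrices}
Let $S=[i,t)$ be a stretch, and let $\pi$ be a $p$-walk of length $v$.
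\begin{enumerate}[(a)]
\item If $S$ is down-admissible for $v$, then $D_{S}\pi=d_{S}\pi$. This is zero
unless $\pi$ turns at $v_{t}$ and is linear on $[v_{t},v_{i}]$. In that case
\[
D_{S}\pi=\frac{\mu(y_{t})}{\mu(y_{i})}\,\pi',
\]
where $\pi'$ arises by deleting the spike of width $2(v_{i}-v_{t})$ centered at $v_{t}$.
\item If $S$ is up-admissible for $v$, then $U_{S}\pi$ is zero unless $\pi$ is
linear on $[v_{t+1},v_{i}]$. In that case
\[
U_{S}\pi=\frac{\mu(y_{t}+\eps_{i}p^{t})}{\mu(y_{i})}\,\pi',
\]
where $\pi'$ prolongs this linear piece to position $v_{t}+p^{t}$, returns straight
to height $y_{i}$, and then takes the remaining steps of $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) put $u=v[S]$ and $c=v_{i}-v_{t}<p^{t}$. The walk $\pi$ is linear on
$[v_{t}-c,v_{t}]\subset[v_{t+1},v_{t}]$, so \eqref{eq:cap} gives the stated value for
$d_{S}\pi$. We have $u_{k}=v_{k}$ for $k>t$ and $u_{k}=v_{k}-2c$ for $k\leq i$. In
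particular $u_{i}=v_{t}-c>u_{t+1}$. Hence deleting the spike is a bijection from the
$p$-walks not killed by $d_{S}$ onto the $p$-walks of length $u$ that are linear on
$[u_{t+1},u_{i}]$. This proves (a). Since $v_{t}=u_{t}+p^{t}$, transposing gives (b)
for $u$.
\end{proof}

It follows that for every down-admissible set
\begin{equation}\label{eq:absorb}
D_{S}=d_{S}E_{v}=D_{S_{1}}\cdots D_{S_{r}}.
\end{equation}

\subsection{The \texorpdfstring{$p$}{p}-Jones--Wenzl projectors}

Call a morphism \emph{integral} if its coefficients in the basis of diagrams lie
in $\Zp\subset\C$. For integral $F$ and $G$, write $F\equiv G$ if they have the same
reduction in $\TL_{\F}$. We will use that $(-1)^{p^{k}}\equiv-1$ for every prime $p$.

Distinct $p$-walks have distinct endpoints. So by Lemma~\ref{lem:model}(b), the
endomorphisms of $E_{v}$ are the diagonal matrices, that is, the functions on
$p$-walks of length $v$. For $a_{k}\neq0$, let $\tau_{k}$ be $1$ on the $p$-walks that
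turn at $v_{k+1}$ and $0$ on the others, and put
\begin{equation}\label{eq:LM}
L_{k}=\tau_{k}\frac{\mu(y_{k+1})^{2}}{\mu(y_{k})^{2}},\qquad
M_{k}=(1-\tau_{k})\frac{\mu(y_{k+1})^{2}}{\mu(y_{k})^{2}},\qquad
z_{k}=\frac{\eps_{k}y_{k}}{p^{k}}.
\end{equation}
If $k<j$, let $[k,t)$ be the minimal down-admissible stretch starting at $k$, and put
$q_{k}=p^{t-k}z_{t}$. Put $q_{j}=0$. Finally let $N_{k}=\tau_{k}q_{k}$ and
$\eta_{k}=(-1)^{a_{k}p^{k}}$. From $y_{k}=y_{k+1}+\eps_{k}a_{k}p^{k}$ we get
\begin{equation}\label{eq:z}
z_{k}=a_{k}+q_{k}-2N_{k},\qquad
L_{k}+M_{k}=\eta_{k}\frac{y_{k+1}}{y_{k}}=\eta_{k}\Big(1-\frac{a_{k}}{z_{k}}\Big).
\end{equation}

\begin{lemma}[The key congruence]\label{lem:key}
Suppose that $E_{v}$ is integral and that $a_{k}\neq0$. Then $q_{k}$, $N_{k}$, $L_{k}$,
$M_{k}$ and $z_{k}^{\pm1}$ are integral, and
\[
q_{k}\equiv0,\qquad M_{k}\equiv L_{k},\qquad
z_{k}^{-1}\equiv\frac{1-2(-1)^{a_{k}}L_{k}}{a_{k}}.
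\]
\end{lemma}

\begin{proof}
The integral functions form a ring $A$ that is finite over $\Zp$, so $pA$ lies in
its Jacobson radical. For $k=j$ we have $z_{j}=a_{j}$, and the other four functions
vanish. Let $k<j$, and let $S=[k,t)$ be minimal down-admissible. By descending
induction $z_{t}\in A$. Thus $q_{k}\in pA$, and $a_{k}\pm q_{k}$ are units of $A$. By
Lemma~\ref{lem:matrices}(a) we have $L_{k}=E_{v}d_{S}^{*}d_{S}E_{v}\in A$. Evaluating
\eqref{eq:z} where $\tau_{k}=1$ and where $\tau_{k}=0$ gives
\[
L_{k}=\eta_{k}\frac{-N_{k}}{a_{k}-q_{k}},\qquad
M_{k}=\eta_{k}\frac{q_{k}-N_{k}}{a_{k}+q_{k}}.
\]
The first formula shows that $N_{k}\in A$. The second then shows that $M_{k}\in A$ and
$M_{k}\equiv L_{k}$. The claims about $z_{k}^{\pm1}$ follow from \eqref{eq:z}.
\end{proof}

\begin{example}
Let $p=2$ and $v=3$, so that $E_{3}$ is the identity on two strands. Then $L_{0}$ is
the cup-cap diagram. The function $M_{0}$ is $-\frac{2}{3}$ times the ordinary
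Jones--Wenzl projector $1+\frac{1}{2}L_{0}$. Indeed
$M_{0}=-\frac{2}{3}-\frac{1}{3}L_{0}\equiv L_{0}$.
\end{example}

The next result is due to \cite{BLS19}; see Section~\ref{sec:compare} for the
comparison of definitions.

\begin{proposition}\label{prop:integral}
Every $E_{v}$ is integral.
\end{proposition}

\begin{proof}
The projector $E_{1}$ is the empty diagram. Suppose that $E_{v}$ is integral. Let $t$ be
least with $a_{t}\neq p-1$, so that $v+1=v_{k}+p^{k}$ for all $k\leq t$. For
$0\leq k\leq t+1$, let $F_{k}$ be the diagonal projection onto the walks of length $v+1$
that extend a $p$-walk of length $v$ and are linear on $[v_{k},v+1]$. Then
$F_{0}=E_{v}\otimes\mathrm{id}_{1}$ and $F_{t+1}=E_{v+1}$. It suffices to show that
$\theta=F_{k}-F_{k+1}$ is integral whenever $k\leq t$ and $F_{k}$ is integral.

Assume $\theta\neq0$. Then $a_{k}\neq0$, and $\theta$ projects onto those walks fixed
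by $F_{k}$ that turn at $v_{k}$. Such a walk has $\pi(v_{k}-p^{k})=\pi(v+1)>0$, so
$v_{k}>p^{k}$. We can therefore form the integral morphism
\[
C=(-1)^{p^{k}}F_{k}\,(\cap_{v_{k},p^{k}})^{*}\,(\cap_{v_{k},p^{k}})\,F_{k}.
\]
We view $z_{k},q_{k},N_{k}$ as integral morphisms on $v$ strands by adding a strand on
the right. By \eqref{eq:cap} we have $C=\theta C\theta$, and the diagonal entry of $C$ at
a walk fixed by $\theta$ is
\[
\frac{y_{k}}{y_{k}-\eps_{k}p^{k}}=\frac{z_{k}}{z_{k}-1}.
\]
A non-zero entry off the diagonal joins two walks that agree on $[0,v_{k}-p^{k}]$ and
have opposite slopes $\eps_{k}$. On these two walks $q_{k}$ takes the same value, while
$z_{k}-1=\eps_{k}\pi(v_{k}-p^{k})/p^{k}$ takes opposite values. Hence $q_{k}$ commutes
with $C$, and
\begin{equation}\label{eq:JM}
(z_{k}-1)C+C(z_{k}-1)=2z_{k}\theta.
\end{equation}
Substituting $z_{k}=a_{k}+q_{k}-2N_{k}$ on the left and canceling $2$ over $\C$, we obtain
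\[
\theta=z_{k}^{-1}\big((a_{k}-1+q_{k})C-N_{k}C-CN_{k}\big).
\]
This is integral by Lemma~\ref{lem:key}.
\end{proof}

So Lemma~\ref{lem:key} applies to every $v$, and all $D_{S}$ and $U_{S}$ are integral.
The reduction $\overline{E}_{v}$ of $E_{v}$ is the \emph{$p$-Jones--Wenzl projector} on
$v-1$ strands.

\section{The quiver algebra}

\subsection{Generators and relations}

Consider the quiver with vertex set $\N$ and with a pair of arrows
\[
\aD_{S}\colon v\to v[S],\qquad\aU_{S}\colon v[S]\to v
\]
for each $v$ and each minimal down-admissible stretch $S$ for $v$. (Our vertex $v$ is
called $v-1$ in \cite{TW21}.) Paths are composed from right to left, and $*$ is the
anti-involution exchanging the arrows of each pair. For a down-admissible set we
abbreviate $\aD_{S}=\aD_{S_{1}}\cdots\aD_{S_{r}}$ and $\aU_{S}=\aD_{S}^{*}$. Paths of
the form $\aU_{S'}\aD_{S}$, with $S$ and $S'$ possibly empty, are called \emph{normal}.
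There is one normal path from $v$ to $w$ for each element $v[S]=w[S']$ of
$\supp(v)\cap\supp(w)$.

Define scalars in $\F$ by
\[
f(0)=0,\quad g(0)=-2,\qquad
f(a)=(-1)^{a}\frac{2}{a},\quad g(a)=-\frac{a+1}{a}\qquad(1\leq a\leq p-2).
\]

\begin{definition}\label{def:Z}
The $\F$-algebra $\zz$ is generated by the arrows and the vertex idempotents $e_{v}$,
subject to the relations below and their images under $*$. In (2)--(6), the left-hand
side is any path of two arrows starting at $v=\sum a_{k}p^{k}$, and $S=[i,t)$.
\begin{enumerate}[(1)]
\item \emph{Idempotents.} The $e_{v}$ are orthogonal idempotents, and
$e_{w}\alpha=\alpha=\alpha e_{v}$ for each arrow $\alpha\colon v\to w$.
\item \emph{Containment.} $\aD_{S'}\aD_{S}e_{v}=0$ when $S'\subset S$.
\item \emph{Far-commutativity.} When $S$ and $S'$ have distance greater than $1$,
\[
\aD_{S'}\aD_{S}e_{v}=\aD_{S}\aD_{S'}e_{v},\qquad
\aD_{S'}\aU_{S}e_{v}=\aU_{S}\aD_{S'}e_{v}.
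\]
\item \emph{Adjacency.} When $\min S'=t$,
\[
\aD_{S'}\aU_{S}e_{v}=\aD_{S\cup S'}e_{v},\qquad
\aD_{S'}\aD_{S}e_{v}=g(a_{t}-1)\,\aU_{S}\aD_{S'}e_{v}.
\]
\item \emph{Overlap.} When $\min S'$ equals $s=t-1$ and $S'\neq\{s\}$,
\[
\aD_{S'}\aD_{S}e_{v}=\aU_{\{s\}}\aD_{S}\aD_{S'\setminus\{s\}}e_{v}.
\]
\item \emph{Zigzag.} Let $\overline{S}$ be the smallest down-admissible set for $v$
containing $S$, and let $T$ be the first minimal down-admissible stretch above
$\overline{S}$. Then
\[
\aD_{S}\aU_{S}e_{v}=g(a_{t})\,\aU_{\overline{S}}\aD_{\overline{S}}e_{v}
+f(a_{t})\,\aU_{T}\aU_{\overline{S}}\aD_{\overline{S}}\aD_{T}e_{v}.
\]
A term is omitted if a set occurring in it does not exist.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:TL}
Sending $e_{v},\aD_{S},\aU_{S}$ to the reductions of $E_{v},D_{S},U_{S}$ defines an
isomorphism
\[
\zz\xrightarrow{\ \cong\ }{\textstyle\bigoplus_{v,w\in\N}}
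\Hom_{\TL_{\F}}(\overline{E}_{v},\overline{E}_{w}).
\]
The normal paths form a basis of $\zz$, and every path can be expanded in this basis
by applying the relations from left to right finitely many times.
\end{theorem}

We prove the statements about rewriting and bases first, and check the relations in
Section~\ref{sec:relations}.

\begin{lemma}[Completeness]\label{lem:complete}
Finitely many applications of the relations, read from left to right, turn any path
into a linear combination of normal paths.
\end{lemma}

\begin{proof}
A path that is not normal contains two consecutive arrows $\aD_{S'}\aU_{S}$, or
$\aD_{S'}\aD_{S}$ with $\min S'\geq\min S$, or the image of the latter under $*$. We
claim that a relation replaces this subpath by a combination of paths whose inner
vertices are all smaller than its middle vertex.

For $\aD_{S'}\aU_{S}$, both stretches are minimal down-admissible for the middle
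vertex, so they are equal or disjoint. Thus (3), (4) or (6) applies. The new paths first
descend and then ascend. Their vertices are at most the larger of the two endpoints,
which is smaller than the old middle vertex.

For $\aD_{S'}\aD_{S}e_{v}$, write $S=[i,t)$ and $k=\min S'\geq i$. If $k>t$ then (3)
applies, and if $k=t$ then (4) applies. If $k<t$, then \eqref{eq:digits} shows that
either $S'=\{k\}$ and (2) applies, or $k=t-1$ and $a_{t}=1$, and (5) applies. A new path
starts with an arrow $\aD_{T}$ with $\min T>i$, so that $v[T]<v[S]$. It descends and
then possibly ascends, ending at $v[S][S']<v[S]$. This proves the claim.

Compare two paths by their numbers of visits to the largest vertex at which these
numbers differ. This is the multiset order, which is well-founded \cite{DM79}. Each
replacement yields finitely many smaller paths, so the lemma follows by induction.
\end{proof}

\subsection{Morphisms between projectors}

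\begin{lemma}[Basis]\label{lem:basis}
The reductions of the morphisms $U_{S'}D_{S}$ attached to the normal paths from $v$ to
$w$ form a basis of $\Hom_{\TL_{\F}}(\overline{E}_{v},\overline{E}_{w})$.
\end{lemma}

\begin{proof}
The map $F\mapsto E_{w}FE_{v}$ is an idempotent operator on the free $\Zp$-module
spanned by the diagrams, so it has the same rank over $\F$ as over $\C$. By
Lemma~\ref{lem:model}(b) this rank is $|\supp(v)\cap\supp(w)|$, which is the number of
normal paths.

Let $x=v[S]=w[S']$. By \eqref{eq:absorb} we have $U_{S'}D_{S}=E_{w}d_{S'}^{*}d_{S}E_{v}$,
and the cup diagrams $d_{S}^{*}$ and $d_{S'}^{*}$ correspond to $p$-walks. By
Lemma~\ref{lem:model}(c), the largest number of through strands occurring in the
reduction of this morphism is exactly $x-1$. Different normal paths have different
values of $x$, so the reductions are linearly independent.
\end{proof}

\section{Direct proof of the relations}\label{sec:relations}

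Relation (1) is clear, and by symmetry we need not check the images under $*$. A
morphism $E_{v}\to E_{w}$ sends a $p$-walk $\pi$ to a multiple of the $p$-walk of length
$w$ with the same endpoint, or to zero if there is none. We call this scalar its
\emph{coefficient} at $\pi$. To compare two morphisms it is enough to compare their
coefficients, which we read off from Lemma~\ref{lem:matrices}. The relations below
start at $v$, and $y_{k},\eps_{k},\tau_{k}$ refer to a $p$-walk $\pi$ of length $v$.

\subsection{Relations that hold before reduction}

\begin{lemma}\label{lem:exact}
Containment, far-commutativity and the first adjacency relation hold in $\TL_{\C}$. The
last two also hold for admissible stretches that are not minimal.
\end{lemma}

\begin{proof}
Let $S=[i,t)$ and $S'=[i',t')$.

\emph{Containment.} Put $u=v[S]$. The walks in the image of $D_{S}$ are linear on
$[u_{t+1},u_{i}]$. The digits of $u$ in positions $i'$ and $t'$ are non-zero, and
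$i\leq i'<t'\leq t$. So $u_{t'}$ is an interior point of that interval. These walks do
not turn there, and $D_{S'}$ kills them.

\emph{Far-commutativity.} Whether $D_{S}$ or $U_{S}$ is defined, and its coefficient if
so, depend only on $y_{t+1}$ and on the digits and slopes with indices $i,\dots,t$. It
preserves all other digits and slopes, and it preserves $y_{k}$ for $k\leq i$ and for
$k>t$. Hence, if $t<i'$ or $t'<i$, neither operator changes the data used by the other.

\emph{First adjacency relation.} Here $i'=t$ and $a_{i},a_{t'}\neq0$. The operator
$U_{S}$ prolongs a linear piece to position $v(S)_{t}$, where it reaches a height $h$.
So both $D_{S'}U_{S}$ and $D_{S\cup S'}$ kill $\pi$ unless it turns at $v_{t'}$ and is
linear on $[v_{t'},v_{i}]$. In that case their coefficients are
\[
\frac{\mu(y_{t'})}{\mu(h)}\cdot\frac{\mu(h)}{\mu(y_{i})}
\qquad\text{and}\qquad\frac{\mu(y_{t'})}{\mu(y_{i})}.\qedhere
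\]
\end{proof}

\subsection{Adjacency and overlap relations}

In the next two lemmas, $S=[i,t)$ and $T=S'\setminus S=[t,t')$ are both minimal
down-admissible for $v$. The operator $D_{S}$ has coefficient
$\tau_{i}\mu(y_{t})/\mu(y_{i})$, and it does not alter $\pi$ on $[0,v_{t}-a_{i}p^{i}]$.
The operator $D_{T}$ has coefficient $\tau_{t}\mu(y_{t+1})/\mu(y_{t})$. It reverses
$\eps_{t}$ and preserves $y_{t}$, $y_{i}$ and $\eps_{i}$. Note that $\tau_{i}=1$ means
$\eps_{i}=-\eps_{t}$.

\begin{lemma}\label{lem:adjacent}
The second adjacency relation holds modulo $p$.
\end{lemma}

\begin{proof}
Here $S'=T$ and $a_{t}\geq2$, so $S$ is up-admissible for $v[T]$, and
$v[T](S)=v[S][T]$. Both $D_{T}D_{S}$ and $U_{S}D_{T}$ kill $\pi$ unless
$\tau_{i}=\tau_{t}=1$. In that case put $h=y_{t}+\eps_{i}p^{t}=\pi(v_{t}-p^{t})$. The two
coefficients are
\[
\frac{\mu(y_{t+1})}{\mu(h)}\cdot\frac{\mu(y_{t})}{\mu(y_{i})}
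\qquad\text{and}\qquad
\frac{\mu(h)}{\mu(y_{i})}\cdot\frac{\mu(y_{t+1})}{\mu(y_{t})}.
\]
Their ratio is $\mu(y_{t})^{2}/\mu(h)^{2}=(-1)^{p^{t}}z_{t}/(z_{t}-1)$, and
$z_{t}=a_{t}-q_{t}$ where $\tau_{t}=1$. Since $q_{t}\equiv0$, the function
$a_{t}-1-q_{t}$ has an integral inverse, and
\[
D_{T}D_{S}=U_{S}D_{T}\cdot(-1)^{p^{t}}\frac{a_{t}-q_{t}}{a_{t}-1-q_{t}}
\equiv g(a_{t}-1)\,U_{S}D_{T}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:overlap}
The overlap relation holds modulo $p$.
\end{lemma}

\begin{proof}
Here $a_{t}=1$, $s=t-1$ and $S'=\{s\}\cup T$. The set $R=S\setminus\{s\}$ is empty or
up-admissible for $v[T]$. Consider $X=U_{R}D_{T}\colon E_{v}\to E_{w}$, where
$U_{\emptyset}$ is the identity. Put $b=a_{i}$ if $R$ is empty and $b=1$ otherwise. In
positions $t$ and $s$, the number $w$ has digits $p-1$ and $b$, while $v[S]$ has digits
$0$ and $p-b$. Moreover $w=v-2a_{i}p^{i}-2(p-b)p^{s}=v[S][S']$.

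Put $h=y_{t}+\eps_{i}bp^{s}$, so that $h=y_{i}$ if $R$ is empty. The operator $U_{R}$
kills no $p$-walk, because $a_{k}=0$ for $i<k\leq s$. Thus $X$ kills $\pi$ unless
$\tau_{t}=1$, and then has coefficient
\[
\frac{\mu(h)}{\mu(y_{i})}\cdot\frac{\mu(y_{t+1})}{\mu(y_{t})}.
\]
The image walk arrives at position $w_{t}$ with height $y_{t}$ and slope $-\eps_{t}$. It
continues with slope $\eps_{i}$ to height $h$ at position $w_{s}$. So the endomorphism
$M_{s}$ of $E_{w}$ multiplies it by $\tau_{i}\mu(y_{t})^{2}/\mu(h)^{2}$.

On the other hand, $D_{S'}D_{S}$ kills $\pi$ unless $\tau_{i}=\tau_{t}=1$. In that case
the height at position $v[S]_{s}=v_{t}-bp^{s}$ is $h$, so the coefficient is
\[
\frac{\mu(y_{t+1})}{\mu(h)}\cdot\frac{\mu(y_{t})}{\mu(y_{i})}.
\]
Hence $D_{S'}D_{S}=M_{s}X$. Lemma~\ref{lem:key} and the first adjacency relation of
Lemma~\ref{lem:exact} now give
\[
D_{S'}D_{S}=M_{s}X\equiv L_{s}X=U_{\{s\}}D_{\{s\}}U_{R}D_{T}=U_{\{s\}}D_{S}D_{T}.\qedhere
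\]
\end{proof}

\subsection{Zigzag relations}

\begin{lemma}\label{lem:loops}
If $S$ is a down-admissible set for $v$, then
$U_{S}D_{S}\equiv\prod_{k\in S,\,a_{k}\neq0}L_{k}$.
\end{lemma}

\begin{proof}
By far-commutativity, $U_{S}D_{S}$ is the product of the corresponding loops for the
maximal stretches in $S$. So let $S=[i,t)$, and let $k_{1}<\dots<k_{r}$ be the positions
of non-zero digits in $S$. By Lemma~\ref{lem:matrices}(a), the function $U_{S}D_{S}$
equals $\mu(y_{t})^{2}/\mu(y_{i})^{2}$ where $\tau_{k_{1}}=\dots=\tau_{k_{r-1}}=0$ and
$\tau_{k_{r}}=1$, and it vanishes elsewhere. This is the telescoping product
$M_{k_{1}}\cdots M_{k_{r-1}}L_{k_{r}}$. Now apply Lemma~\ref{lem:key}.
\end{proof}

\begin{lemma}\label{lem:zigzag}
The zigzag relation holds modulo $p$.
\end{lemma}

\begin{proof}
The stretch $S=[i,t)$ is minimal up-admissible. So, with $s=t-1$, the digits
$a_{i},\dots,a_{s}$ are non-zero, and $a_{t}\leq p-2$. By Lemma~\ref{lem:matrices}(b), the
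function $D_{S}U_{S}$ equals $\mu(y_{t}+\eps_{i}p^{t})^{2}/\mu(y_{i})^{2}$ on the $p$-walks
that are linear on $[v_{t+1},v_{i}]$, and it vanishes on the others.

Suppose $a_{t}\neq0$. Linearity means $\tau_{i}=\dots=\tau_{s}=0$. Telescoping and
Lemma~\ref{lem:key} give
\[
D_{S}U_{S}=M_{i}\cdots M_{s}\cdot(-1)^{p^{t}}(1+z_{t}^{-1})
\equiv L_{i}\cdots L_{s}\big(g(a_{t})+f(a_{t})L_{t}\big).
\]
Here $\overline{S}=S$. The stretch $T$ starts at $t$, unless $t=j$, in which case it does
not exist and $L_{t}=0$. By Lemma~\ref{lem:loops} this is relation (6).

Suppose $a_{t}=0$. Linearity means $\tau_{i}=\dots=\tau_{s-1}=0$. By \eqref{eq:z} and
Lemma~\ref{lem:key},
\begin{align*}
D_{S}U_{S}&=M_{i}\cdots M_{s-1}\cdot(-1)^{p^{t}}\eta_{s}\frac{y_{t}+\eps_{s}p^{t}}{y_{s}}\\
&=M_{i}\cdots M_{s-1}\cdot(-1)^{p^{t}}\big(L_{s}+M_{s}+p\,\eta_{s}z_{s}^{-1}\big)
\equiv-2L_{i}\cdots L_{s}.
\end{align*}
Here $\overline{S}$ arises from $S$ by adding positions of zero digits, unless $s=j$, in
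which case it does not exist and $L_{s}=0$. As $g(0)=-2$ and $f(0)=0$,
Lemma~\ref{lem:loops} again gives (6).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:TL}]
By \eqref{eq:absorb} and Lemmas~\ref{lem:exact}, \ref{lem:adjacent}, \ref{lem:overlap}
and \ref{lem:zigzag}, the assignment defines an algebra homomorphism. The normal paths
span $\zz$ by Lemma~\ref{lem:complete}, and they are sent to a basis by
Lemma~\ref{lem:basis}. So they form a basis, and the map is an isomorphism.
\end{proof}

\section{Some conclusions}

\subsection{Back to tilting modules}

We first recover the endomorphism algebras found in \cite{TW21}.

\begin{proposition}\label{prop:end}
Sending $X_{k}$ to the reduction of $L_{k}$ gives an isomorphism
\[
\F[X_{k}\mid k<j,\ a_{k}\neq0]\big/\langle X_{k}^{2}\rangle
\cong\End_{\TL_{\F}}(\overline{E}_{v}).
\]
\end{proposition}

\begin{proof}
The functions $L_{k}$ commute, and $L_{k}^{2}\equiv L_{k}M_{k}=0$. Their square-free
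products reduce to a basis by Lemmas~\ref{lem:basis} and \ref{lem:loops}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
Through Fact~\ref{fact:SW}, the idempotent $\overline{E}_{v}$ cuts out a summand of
$V^{\otimes(v-1)}$. Its endomorphism algebra is local by Proposition~\ref{prop:end}, so it
is indecomposable. The identity diagram has coefficient $1$ in $E_{v}$ by
Lemma~\ref{lem:model}(c). Every other diagram factors through fewer strands, and so kills
the weight space of weight $v-1$. Hence the summand has highest weight $v-1$ and is
isomorphic to $\tmod(v-1)$. Theorem~\ref{thm:main} now follows from Theorem~\ref{thm:TL}
by extension of scalars and full faithfulness.

The functor $\bigoplus_{v}\Hom_{\tilt}(\tmod(v-1),-)$ then sends $\tmod(w-1)$ to the
projective module $e_{w}(\K\otimes\zz)$, and it is fully faithful. Since $\tilt$ is closed
under finite sums and summands, the functor is the equivalence of
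Corollary~\ref{cor:main}.
\end{proof}

\subsection{Comparison with the original generators}\label{sec:compare}

The proofs above do not depend on this subsection. We check that our projectors and
generators are those of \cite{TW21}, once their diagrams are mirrored from left to right.
The caps $d_{S}$ agree by definition. In \cite[Section 2.3]{TW21}, following
\cite{BLS19}, the rational projector is defined as
\[
\sum_{S}\lambda_{v,S}\,\tilde{d}_{S}^{\,*}\tilde{d}_{S},\qquad
\lambda_{v,S}=\prod_{k\in S}(-1)^{a_{k}p^{k}}\frac{\pi_{S}(v_{k})}{\pi_{S}(v_{k+1})},
\]
with $S$ running over the down-admissible sets. Here $\tilde{d}_{S}$ is
$d_{S_{1}}\cdots d_{S_{r}}$ with ordinary Jones--Wenzl projectors inserted: one before each
bundle of caps, on all strands to the left of its center, and one on all strands at the
end.

An ordinary Jones--Wenzl projector is the projection onto the increasing walk, as that
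projection is a non-zero idempotent killed by all caps and cups. In $\tilde{d}_{S}$ the
projectors force a step up at every strand that is not the right end of a cap, and the caps
then force the remaining steps to go down. So $\tilde{d}_{S}$ kills every walk except
$\pi_{S}$. There its coefficient is $\prod_{k\in S}\mu(y_{k+1})/\mu(y_{k})$, whose square is
$\lambda_{v,S}^{-1}$. The summand indexed by $S$ is therefore the projection onto
$\pi_{S}$, and the sum is $E_{v}$. Thus Theorem~\ref{thm:TL} is
\cite[Theorem 3.2]{TW21}, with the same morphisms as generators.

\section*{Table of notation}

\begin{center}
\begin{tabular}{ll}
\toprule
Symbol & Meaning\\
\midrule
$a_{k}$, $v_{k}$ & the $k$th digit of $v$; the number $v$ with its digits below $k$ set to zero\\
$y_{k}$, $\eps_{k}$ & the height of a $p$-walk at $v_{k}$; its slope on $[v_{k+1},v_{k}]$\\
$\tau_{k}$ & the indicator of a turn at $v_{k+1}$\\
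$\mu(y)$ & a square root of $(-1)^{y}y$\\
$E_{v}$ & the projection onto the $p$-walks of length $v$, Definition~\ref{def:E}\\
$D_{S}$, $U_{S}$ & deletion and insertion of a spike, Lemma~\ref{lem:matrices}\\
$L_{k}$, $M_{k}$, $z_{k}$ & the functions on $p$-walks defined in \eqref{eq:LM}\\
$e_{v}$, $\aD_{S}$, $\aU_{S}$ & elements of the quiver algebra $\zz$, Definition~\ref{def:Z}\\
\bottomrule
\end{tabular}
\end{center}

\begin{thebibliography}{STWZ23}

\bibitem[And20]{And20}
H.H.~Andersen. Tilting modules and cellular categories.
\emph{J. Pure Appl. Algebra} 224 (2020). arXiv:1912.00817.

\bibitem[AST17]{AST17}
H.H.~Andersen, C.~Stroppel and D.~Tubbenhauer. Semisimplicity of Hecke and (walled)
Brauer algebras. \emph{J. Aust. Math. Soc.} 103 (2017), 1--44.

\bibitem[BLS19]{BLS19}
G.~Burrull, N.~Libedinsky and P.~Sentinelli. $p$-Jones--Wenzl idempotents.
\emph{Adv. Math.} 352 (2019), 246--264.

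\bibitem[DM79]{DM79}
N.~Dershowitz and Z.~Manna. Proving termination with multiset orderings.
\emph{Comm. ACM} 22 (1979), 465--476.

\bibitem[Don93]{Don93}
S.~Donkin. On tilting modules for algebraic groups.
\emph{Math. Z.} 212 (1993), 39--60.

\bibitem[Eli15]{Eli15}
B.~Elias. Light ladders and clasp conjectures. arXiv:1510.06840.

\bibitem[GHJ89]{GHJ89}
F.M.~Goodman, P.~de la Harpe and V.F.R.~Jones.
\emph{Coxeter graphs and towers of algebras}. MSRI Publications 14, Springer, 1989.

\bibitem[GW93]{GW93}
F.M.~Goodman and H.~Wenzl. The Temperley--Lieb algebra at roots of unity.
\emph{Pacific J. Math.} 161 (1993), 307--334.

\bibitem[Jon83]{Jon83}
V.F.R.~Jones. Index for subfactors. \emph{Invent. Math.} 72 (1983), 1--25.

\bibitem[MS22]{MS22}
S.~Martin and R.A.~Spencer. $(\ell,p)$-Jones--Wenzl idempotents.
\emph{J. Algebra} 603 (2022). arXiv:2102.08205.

\bibitem[Mur83]{Mur83}
G.E.~Murphy. The idempotents of the symmetric group and Nakayama's conjecture.
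\emph{J. Algebra} 81 (1983), 258--265.

\bibitem[Neb00]{Neb00}
G.~Nebe. The group ring of $\mathrm{SL}_{2}(p^{f})$ over $p$-adic integers for $p$ odd.
\emph{J. Algebra} 230 (2000), 424--454.

\bibitem[OR23]{OR23}
K.~Orme\~no Bast\'ias and S.~Ryom-Hansen. Seminormal forms for the Temperley--Lieb
algebra. arXiv:2303.10682.

\bibitem[STWZ23]{STWZ23}
L.~Sutton, D.~Tubbenhauer, P.~Wedrich and J.~Zhu. $\mathrm{SL}_{2}$ tilting modules in
the mixed case. \emph{Selecta Math. (N.S.)} 29 (2023). arXiv:2105.07724.

\bibitem[TW21]{TW21}
D.~Tubbenhauer and P.~Wedrich. Quivers for $\mathrm{SL}_{2}$ tilting modules.
\emph{Represent. Theory} 25 (2021), 440--480. arXiv:1907.11560.

\end{thebibliography}
\end{document}
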